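\documentclass{elsarticle}
\usepackage{amssymb, amsmath, enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newdefinition{remark}{Remark}
\newproof{proof}{Proof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\begin{frontmatter}

\title{Almost universal ternary quadratic polynomials in nonnegative variables, and the size of their exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integer-valued quadratic polynomial is almost universal on a region if its values at the integer points of the region include all large integers. We give an effective characterization of the nondegenerate ternary polynomials, of any signature and conductor, which are almost universal on the nonnegative octant, or on any other rational polyhedron containing an open cone. In the positive definite case we bound the largest exception by a fixed power of the height. As an application, we prove two conjectures of Z.-W. Sun on sums of three polygonal numbers and disprove a third.
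\end{abstract}

\begin{keyword}
ternary quadratic polynomials \sep spinor exceptions \sep polygonal numbers

\MSC[2020] 11E12 \sep 11E20 \sep 11E25
\end{keyword}

\end{frontmatter}

\section{Introduction}

Which integers are sums of three polygonal numbers? Here, as for Fermat and Cauchy, the $k$-gonal numbers are the values of
\[
p_k(x)=\frac{(k-2)x^2-(k-4)x}{2}
\]
at $x\in\N=\{0,1,2,\dots\}$. For triangular numbers and squares nothing changes if $x$ may be negative, so the theory of quadratic lattices applies directly. In this way Kane and Sun \cite{KS}, Chan and Oh \cite{CO}, and Chan and Haensch \cite{CH} found all weighted ternary sums of squares and triangular numbers which are \emph{almost universal}, meaning that they miss only finitely many positive integers.

Haensch then turned to general ternary polynomials. Under some arithmetic restrictions, she characterized the almost universal ones whose conductor is an odd prime power \cite[Theorem 7]{H14} or $2$ \cite{H15}. Sums of polygonal numbers with variables in $\Z$ are studied in \cite{HK,WP}, and Kane and Kim \cite{KK} describe the theta series of an arbitrary positive ternary lattice coset. In these characterizations the variables range over $\Z$, the quadratic part is definite, and the exceptions are not bounded.

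The range of the variables matters. For example, $x^2+y^2+p_{10}(z)$ represents every natural number over $\Z$ \cite[Theorem 1.20]{Sun}, but we will see that over $\N$ it misses $(\ell^2-9)/16$ for every prime $\ell\equiv3\bmod 8$ other than $3$. The same happens for indefinite polynomials. The polynomial $4xy-x-y-z^2$ takes every integer value. With $x,y\geq1$ it misses $(\ell^2-1)/4$ for every prime $\ell\equiv1\bmod4$, since $(4x-1)(4y-1)=\ell^2+4z^2$ is then impossible. The equidistribution theorems of Duke \cite{Du} and of Duke and Schulze-Pillot \cite{DSP} allow one to restrict the variables outside finitely many square classes. The difficulty lies inside those classes.

In Theorem \ref{main} we characterize almost universality on any rational polyhedron containing an open cone, for every nondegenerate ternary polynomial, and show that it can be decided by an algorithm. In Theorem \ref{bound} we prove that a positive definite polynomial which is almost universal on such a region represents there every $n\geq h^A$, where $h$ is the height of the data and $A$ is an absolute constant. This is best possible apart from the value of $A$. The recent exclusion of Landau--Siegel zeros \cite{OAI} makes $A$ computable; nothing else in the paper depends on it.

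Corollary \ref{primepower} extends the theorem of \cite{H14} explicitly to all regions. Theorem \ref{polygonal} determines when $p_4+p_4+p_k$, $p_3+p_4+p_k$ and $p_k+p_{k+1}+p_{k+2}$ are almost universal over $\N$. The first two answers confirm the assertions on large integers in \cite[Conjecture 1.3(i)]{Sun}. Sun also predicted that the third sum is always almost universal \cite[Remark 1.6]{Sun}. This is false, and the first counterexample is $k=34$.

Several of our tools are borrowed. The local signs below express the spinor obstruction by a tangent plane, as in the work of Colliot-Th\'el\`ene and Xu \cite{CTX}. Producing exceptions by multiplying by squares of primes is the method of Schulze-Pillot \cite{SP}, also used in \cite{H14}. Lemma \ref{mixing} is a version of the equidistribution of Hecke points \cite{COU}.

\section{Preliminaries}

We use the terminology of \cite{OM}; thus $\theta$ is the spinor norm and $\tau_w$ is the symmetry in $w$. We write $\|\cdot\|_p$ for the largest $p$-adic absolute value of an entry of a vector or matrix. An exponent $O(1)$ always denotes a computable absolute constant.

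Let $f:\Z^3\to\Z$ be a quadratic polynomial whose quadratic part $Q(x)=B(x,x)$ has determinant $d\neq0$. Put $N=\Z^3$, $V=\Q^3$, and write
\[
f(x)=Q(\nu+x)-\kappa,\qquad X=\nu+N,\qquad M=\Z\nu+N,
\]
with $\nu\in V$ and $\kappa\in\Q$. The \emph{conductor} is $\m=[M:N]$. For $u$ prime to $\m$ let $X^u=\{y\in M:uy\in X\}$. This coset of $N$ depends only on $u \bmod \m$. Since $f$ is integer-valued,
\begin{equation}\label{integral}
Q(w)+2B(x,w)\in\Z_p\quad\text{and}\quad 2Q(w)\in\Z_p\qquad(x\in X_p,\ w\in N_p).
\end{equation}
We call $f$ \emph{locally universal} if $Q(X_p)=\kappa+\Z_p$ for every prime $p$. Then $X_p=N_p$ represents all of $\Z_p$ when $p\nmid\m$. By Hensel's lemma, local universality is a finite check.

A \emph{region} is a set $P\subseteq\R^3$ given by finitely many rational inequalities $\lambda_i(x)\geq b_i$, with nonzero linear forms $\lambda_i$, such that the cone $C=\{x:\lambda_i(x)\geq0\text{ for all }i\}$ has nonempty interior. A number is \emph{represented on $P$} if it equals $Q(x)$ for some $x\in X\cap(\nu+P)$. We say that $f$ is \emph{almost universal on $P$} if $f(P\cap\Z^3)$ contains all large integers, that is, if all large elements of $\kappa+\Z$ are represented on $P$. When $P$ is $\R^3$ or the nonnegative octant, we say \emph{over $\Z$} or \emph{over $\N$}. Put
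\[
P^\sharp=\{y\in C:\lambda_i(y)>0\text{ whenever }b_i+\lambda_i(\nu)>0\}.
\]
As each $\lambda_i(M)$ is discrete, there is a computable $c_0\geq1$ such that
\begin{equation}\label{sharp}
cy\in\nu+P\iff y\in P^\sharp\qquad(y\in M,\ c\geq c_0).
\end{equation}

A \emph{chamber} is a connected component of $\{x\in\R^3:Q(x)>0\}$, and it is \emph{visible} if it meets $C$. For each visible chamber we fix a nonempty open cone $U$ whose closure, with the origin removed, lies in the chamber and in the interior of $C$. Then $U\subseteq P^\sharp$, and every $x\in U$ with $Q(x)$ large lies in $\nu+P$. If $Q$ is positive definite, we take $U$ to be circular with respect to $Q$, of angular radius $\rho\leq1$. The invisible chambers contribute only arithmetic progressions.

\begin{lemma}\label{invisible}
There is a computable union $\cA\subseteq\kappa+\Z$ of finitely many residue classes with the following properties. All large elements of $\cA$ are represented on $P$, and all large values of $Q$ at points of $X\cap(\nu+P)$ in invisible chambers lie in $\cA$. If $Q\geq0$ on $C$, then $\cA=\emptyset$.
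\end{lemma}

\begin{proof}
Let $r\neq0$ lie in $C$ and in the closure of an invisible chamber. Then $Q(r)=0$. Also $B(r,C)\leq0$, since otherwise some $r+\varepsilon x\in C$ would lie in that chamber. If $Q\geq0$ on $C$, then likewise $B(r,C)\geq0$, so no such $r$ exists. In general, if $r$ is in the relative interior of a face of $C$, then it lies in the radical of the span of that face, which is a rational line. Hence these $r$ are the positive multiples of finitely many computable vectors $r_i\in N$.

Let $\cA$ be the union of the classes $Q(x)+2B(x,r_i)\Z$ with $x\in X\cap(\nu+P)$ and $B(x,r_i)>0$. The moduli are bounded integers, because $B(r_i,C)\leq0$. So there are finitely many classes, and integer linear programming decides which occur. The vectors $x+jr_i$, $j\in\N$, represent all large elements of these classes.

Suppose that there are $x_j\in\nu+P$ in an invisible chamber with $Q(x_j)\to\infty$ and $B(x_j,r_i)\leq0$ for all $i$. We may assume that their directions tend to that of some $r=r_i$. In signature $(1,2)$, the form $B(\cdot,r)$ is positive on the chamber, a contradiction. In signature $(2,1)$ there is one chamber, so $Q\leq0$ on $C$. Choose real coordinates $(\alpha,\beta,\zeta)$ with $Q=\zeta^2-\alpha\beta$ and $r=(1,0,0)$. On $C$ we have $\beta\geq0$, and $\beta=0$ forces $\zeta=0$. Since $C$ is finitely generated and $\beta_j\geq0$, we get $|\zeta_j|\leq c(\beta_j+1)$ for a constant $c$. As $\alpha_j\to\infty$ and $\beta_j=o(\alpha_j)$, this gives $Q(x_j)\leq c^2$ for large $j$, again a contradiction. $\square$
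\end{proof}

For the rest of this section, $f$ is locally universal and some chamber is visible. Each positive element of $\kappa+\Z$ is uniquely $tm^2$, where $m$ is a positive integer and $t$ has squarefree numerator and the same denominator as $\kappa$. The numbers $t$ which arise are the \emph{cores}; distinct cores lie in distinct square classes. For a core $t$ put
\[
E=\Q(\sqrt{-td}),\qquad \chi_p=(\,\cdot\,,-td)_p\quad(p\leq\infty),
\]
and let $\chi$ be the Kronecker character of $E$. We allow $E=\Q$.

Let $G=O^+(V)$, the projective unit group of a quaternion algebra, and give $[G]=G(\Q)\backslash G(\A)$ its invariant probability measure. We identify a quadratic id\`ele class character $\omega$ with the function $\omega\circ\theta$ on $[G]$. If $Q(v)=tm^2$, the local spinor norms of the stabilizer $G_v$ are the local norms from $E$. So $\omega$ is trivial on $G_v(\A)$ only if $\omega\in\{1,\chi\}$.

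\begin{lemma}\label{duke}
For all but finitely many cores $t$, every $tm^2\in\kappa+\Z$ lies in $Q(X\cap U)$.
\end{lemma}

\begin{proof}
Suppose that $a_1,a_2,\ldots$ are counterexamples with distinct cores, none having $E=\Q$. Fix $e\in U$ with $Q(e)=1$. By the theorems of Hasse--Minkowski and Witt there are $v_i\in V$ and $g_i\in G(\A)$ with $Q(v_i)=a_i$, with $g_{i,p}^{-1}v_i\in X_p$ for all primes $p$, and with $g_{i,\infty}^{-1}v_i=\sqrt{a_i}\,e$. Let $\mu_i$ be the natural probability measure on the toral set $G(\Q)G_{v_i}(\A)g_i\subseteq[G]$. The discriminants of these sets tend to infinity, since those of the fields do and the real torus is fixed.

Duke's theorem, in the form \cite[Theorem 4.6]{ELMV}, says that every weak-$*$ limit of such a sequence is a probability measure invariant under the image of the adelic spin group. Such a measure is determined by the integrals of the characters $\omega$. For $\omega\neq1$ we have $\int\omega\,d\mu_i=0$ for all but one $i$. So $\mu_i$ tends to the invariant measure.

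Let $\cU$ be the open set of $u\in G(\A)$ with $u_pX_p=X_p$ for all $p$ and $u_\infty e\in U$. For large $i$ we obtain $\sigma g_i=\gamma u$ with $\sigma\in G_{v_i}(\A)$, $\gamma\in G(\Q)$ and $u\in\cU$. Then $\gamma^{-1}v_i=ug_i^{-1}v_i\in X\cap U$, a contradiction. $\square$
\end{proof}

Now fix a core $t$. Choose an orthogonal basis $v,w_1,w_2$ of $V$ with $Q(v)=t$ and $Q(v+w_j)\neq0$. Let $\gamma_1,\dots,\gamma_4$ be the rotations $1,-\tau_{w_1},-\tau_{v+w_1},-\tau_{v+w_2}$, and let $c_i\in\Q^\times$ represent $\theta(\gamma_i)$. The points $v_i=\gamma_iv$ are affinely independent, and $v_2=-v$. Hence the four linear forms
\[
L_i(x,m)=2tc_i\bigl(tm+B(x,v_i)\bigr)
\]
are independent. Let $R$ be a positive multiple of $2\m$ and of the moduli in $\cA$ which clears the denominators of $v$, $\gamma_i$, $t^{\pm1}$ and $c_i^{\pm1}$, of the Gram matrix of $N$ and its inverse, and of the matrix of $(L_1,\dots,L_4)$ and its inverse. For $p\leq\infty$ and a nonzero solution $(x,m)\in V_p\times\Q_p$ of $Q(x)=tm^2$, define
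\[
s_p(x,m)=\chi_p(L_i(x,m))\qquad\text{for any $i$ with }L_i(x,m)\neq0.
\]

\begin{lemma}\label{sign}
\begin{enumerate}[(1)]
\item The sign $s_p(x,m)$ does not depend on $i$. If $x=m\sigma v$ with $\sigma\in O^+(V_p)$, then $s_p(x,m)=\chi_p(m\theta(\sigma))$.
\item If $p\nmid R$ is prime and $(x,m)$ is primitive in $N_p\oplus\Z_p$, then $s_p(x,m)=1$.
\item If $(x,m)$ is rational, then $\prod_{p\leq\infty}s_p(x,m)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\neq0$. The value $\chi_p(\theta(\sigma))$ is the same for all $\sigma$ with $x=m\sigma v$. If $L_i(x,m)\neq0$, then one such rotation is
\begin{equation}\label{rotation}
\sigma=\tau_{x+mv_i}\tau_{v_i}\gamma_i,\qquad\text{where}\quad Q(x+mv_i)=\frac{mL_i(x,m)}{tc_i}.
\end{equation}
Its spinor norm is $mL_i(x,m)$. This gives (1) for $m\neq0$, and the case $m=0$ follows by continuity. In (2), some $L_i(x,m)$ is a unit and $\chi_p$ is unramified. Part (3) is Hilbert reciprocity. $\square$
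\end{proof}

For a nonzero integer $m$ and $p\mid R$, put
\begin{align*}
\Sigma_p(m)&=\{s_p(x,m):x\in X_p,\ Q(x)=tm^2\},\\
\Sigma_\infty&=\{s_\infty(x,1):x\in C,\ Q(x)=t\},
\end{align*}
and let $\Sigma(m)\subseteq\{\pm1\}$ be the product set $\Sigma_\infty\prod_{p\mid R}\Sigma_p(m)$. It is nonempty exactly when $tm^2\in\kappa+\Z$. We call a positive integer $m$ \emph{obstructed} for $t$ if
\[
\Sigma(m)=\{-1\}\quad\text{and}\quad tm^2\notin\cA.
\]
We always write $m=m_0m_1$, where $m_1$ is the largest divisor of $m$ prime to $R$.

For $m>0$ the sign $s_\infty(x,m)$ depends only on the chamber of $x$. So if $x\in X$ lies in a visible chamber and $Q(x)=tm^2$, then Lemma \ref{sign} gives
\begin{equation}\label{global}
\prod_{p\nmid R,\ p<\infty}s_p(x,m)\in\Sigma(m),\quad\text{and this product is $\chi(m_1)$ if }x\in m_1M.
\end{equation}

\begin{lemma}\label{periodic}
There is a power $D=R^{O(1)}$, divisible by $R^3$, such that for $p\mid R$ the set $\Sigma_p(m)$ depends only on $m\bmod D$, and each of its elements is attained at some $x\notin DN_p$. The obstructed integers form a computable set of classes modulo $D$.
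\end{lemma}

\begin{proof}
Let $x\in X_p\setminus R^eN_p$ and $m\in\Z$ satisfy $Q(x)=tm^2$. The gradient of $Q$ at $x$, and one of the $L_i(x,m)$, have absolute value at least $|R|_p^{e+O(1)}$. By Hensel's lemma, if $m'\equiv m\bmod R^{2e+O(1)}\Z_p$, then $x$ can be moved to $x'\in X_p\setminus R^eN_p$ with $Q(x')=tm'^2$ and $s_p(x',m')=s_p(x,m)$. If $p\mid\m$, this applies to every $x\in X_p$ with $e=0$.

If $p\nmid\m$, then $N_p$ is universal, so it contains a primitive isotropic vector $r$. The signs $s_p(cr,0)$ with $\ord_pc\in\{0,1\}$ exhaust $\chi_p(\Q_p^\times)$. By the previous paragraph there is $e_1=O(1)$ such that, for $m\in R^{e_1}\Z_p$, all these values are attained outside $R^2N_p$. For the remaining $m$ every solution lies outside $R^{e_1+1}N_p$, and the previous paragraph applies again.

Finally, the condition $tm^2\notin\cA$ depends only on $m\bmod R^2$. $\square$
\end{proof}

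The next lemma evaluates the signs in the cases needed in practice. Call $p$ \emph{deep} if $p$ is odd and $\ord_p\kappa<0$, or if $p=2$ and $\ord_2\kappa\leq-6$.

\begin{lemma}\label{evaluate}
\begin{enumerate}[(1)]
\item If $\tau_w$ and $\tau_{w'}$ preserve $X_p$ and $\chi_p(Q(w)Q(w'))=-1$, then no $m$ is obstructed. The symmetry $\tau_w$ preserves $X_p$ whenever $w\in N_p$ and $\ord_pQ(w)\leq0$.
\item The set $\Sigma_p(m)$ has at most one element if $\chi_p=1$; or if $p$ is deep; or if $p\nmid2\m$, $\chi_p$ is unramified and $tm^2\in\Z_p^\times$.
\item If $Q$ is positive definite and $m'\equiv-m\bmod D$, then $\Sigma(m')=-\Sigma(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{sign}, the rotation $\tau_w\tau_{w'}$ reverses $s_p$. So $p\mid R$ and $\Sigma_p(m)=-\Sigma_p(m)$. The second assertion follows from (\ref{integral}).

(2) The first case is trivial. Let $x,x'\in X_p$ have $Q(x)=Q(x')=a$. If $Q(x+x')\neq0$, then $\tau_{x+x'}\tau_x$ takes $x$ to $x'$ and has spinor norm
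\[
aQ(x+x')=4a^2\Bigl(1-\frac{Q(x-x')}{4a}\Bigr).
\]
At a deep prime this is a nonzero square by (\ref{integral}). In the last case it is a unit, or else $Q(x-x')$ is a unit. We then use $\tau_{x-x'}\tau_w$, with $w\in N_p$ of unit length and orthogonal to $x$. Such a $w$ exists because $N_p$ represents both square classes of units.

(3) If $x=m\sigma v$, then $x=-m\sigma\gamma_2v$, so $s_p(x,-m)=\chi_p(-c_2)s_p(x,m)$. Since $c_2>0$ and $E$ is imaginary, $\prod_{p\mid R}\chi_p(-c_2)=\chi_\infty(-c_2)=-1$. $\square$
\end{proof}

Let $\cT$ be the finite, computable set of cores for which $E$ is a quadratic field unramified at all primes not dividing $\m$. \emph{Only cores in $\cT$ have obstructed integers.} Indeed, all signs are $1$ if $E=\Q$, and Lemma \ref{evaluate}(1) applies at a ramified prime $p\nmid\m$ because $N_p$ represents every unit.

We now show that, within one square class, the signs are the only obstacle to finding large solutions.

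\begin{lemma}\label{mixing}
There is a computable $m_*$ with the following property. Let $m\geq m_*$ and let $u$ be prime to $R$. Suppose that $x_\infty\in U$ and $x_p\in X^u_p\setminus DN_p$, for $p\mid R$, are solutions of $Q(x)=tm^2$ whose signs have product $1$. Then $tm^2\in Q(X^u\cap U)$. If $Q$ is positive definite, one can take $m_*\leq(R/\rho)^{O(1)}$.
\end{lemma}

\begin{proof}
For $p\nmid R$ the lattice $N_p$ is unimodular, and we choose a primitive $x_p\in N_p$ with $Q(x_p)=tm^2$. For every prime $p$ let $g_p$ be the rotation (\ref{rotation}) for $x_p$, with $i$ chosen to maximize $|L_i(x_p,m)|_p$. This maximum is at least $|RD|_p$. From (\ref{rotation}) and $mg_pv=x_p$ we get
\begin{equation}\label{size}
|R|_p^{O(1)}\leq\|mg_p\|_p\leq|R|_p^{-O(1)}.
\end{equation}
Independently of $m$, fix $g_\infty\in G(\R)$ and a connected symmetric open neighborhood $W$ of $1$ in $G(\R)$ with $Wg_\infty Wv\subseteq U$. Then $g=(g_p)\in G(\A)$, and $\chi(g)=1$ by Lemma \ref{sign} and the hypothesis.

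Let $K$ consist of the elements of $\prod_pO^+(N_p)$ congruent to $1$ modulo $R^e$. By (\ref{size}), for a suitable $e=O(1)$ we have $mkg_pk'v\in X_p^u$ for all $p$ and all $k,k'\in K_p$. Put $\cU=K\times W$. It suffices to find
\begin{equation}\label{target}
\gamma\in G(\Q)\cap\cU g\,\cU\,G_v(\A),
\end{equation}
since then $m\gamma v\in X^u\cap U$.

Let $\cX$ be the finite group of characters $\omega$ trivial on $K$. Those which are trivial on $G_v(\A)$ lie in $\{1,\chi\}$, so they are trivial at $g$. By duality there is $\sigma\in G_v(\A)$, in a computable finite set independent of $m$, with $\omega(\sigma g)=1$ for all $\omega\in\cX$. Let $\phi_1,\phi_2$ be the characteristic functions of the images of $\cU$ and $\sigma^{-1}\cU$ in $[G]$, and let $\mu_1,\mu_2$ be their integrals. Their projections to the span of the characters are $\mu_1\sum_{\cX}\omega$ and $\mu_2\sum_{\cX}\omega(\sigma)\omega$.

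For $K$-invariant $\psi_1,\psi_2\in L^2([G])$ orthogonal to the characters, we have the standard bound
\[
|\langle\psi_1,g\psi_2\rangle|\leq R^{O(1)}\Bigl(\prod_{p<\infty}\|g_p\|_p\Bigr)^{-1/5}\|\psi_1\|\,\|\psi_2\|.
\]
Indeed, by the Jacquet--Langlands correspondence and \cite{GJ}, the local components at isotropic primes have matrix coefficients in $L^{4+\varepsilon}$. By \cite{CHH}, their coefficients on $K_p$-invariant unit vectors are at most $\Xi_p^{1/2}$ times the index of $K_p$ in a maximal compact subgroup. Here $\Xi_p$ is the Harish-Chandra function, which is at most $(j+1)p^{-j/2}$ at distance $j$ in the tree. At anisotropic primes $\|g_p\|_p\leq|R|_p^{-O(1)}$.

Together with (\ref{size}), this gives
\[
\int_{[G]}\phi_1(z)\phi_2(zg)\,dz\geq\mu_1\mu_2|\cX|-R^{O(1)}m^{-1/5}\sqrt{\mu_1\mu_2}.
\]
When the integral is positive, $G(\Q)$ meets $\cU g\,\cU\sigma$, which is (\ref{target}).

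It remains to bound the $\mu_i$ from below. After shrinking $W$ so that the two sets embed in $[G]$, their volumes can be computed from the Tamagawa measure. In the definite case, let $g_\infty v$ lie on the axis of $U$ and let $W$ consist of the rotations through angles less than $\rho/2$. Finite subgroups of $G(\Q)$ have order at most $24$, and the genus of $N$ has at most $R^{O(1)}$ classes. Hence $\mu_i\geq(\rho/R)^{O(1)}$. $\square$
\end{proof}

We end this section with a uniform version of Lemma \ref{duke}. The \emph{height} of a fraction in lowest terms is the larger of the absolute values of its numerator and denominator.

\begin{lemma}\label{uniform}
There is an absolute constant $A_0\geq1$ with the following property. Suppose that $Q$ is positive definite, that the coefficients of $f$ have height at most $h$, where $h\geq2$, and that $\rho\geq1/h$. Then every $tm^2\in\kappa+\Z$ with core $t\geq h^{A_0}$ lies in $Q(X\cap U)$.
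\end{lemma}

\begin{proof}
We first remove most of $m$. Let $R_0\leq h^{O(1)}$ be a multiple of $2\m$ clearing the denominators of the Gram matrix of $N$ and its inverse. Suppose that $p\mid\m$ and $\kappa\in\Z_p$. Then $X_p$ contains an isotropic vector $r$, and $1<\|r\|_p\leq|R_0|_p^{-1}$. Some standard basis vector $w$ has $|B(r,w)|_p\geq|R_0|_p$. Take the isotropic vector $r'$ in the span of $r$ and $w$ with $2B(r,r')=1$, and a primitive $r''\in N_p$ orthogonal to both. The lattice $\Lambda_p$ with basis $r,r',r''$ lies between $R_0^cN_p$ and $R_0^{-c}N_p$, where $c=O(1)$. The coset $r+R_0^c\Lambda_p$ is contained in $X_p$. It represents all of $R_0^c\Z_p$, since $Q(r+br')=b$.

Put $m'=\gcd(m,R_0^c)$ and $m''=m/m'$. A prime dividing $m$ does not divide the denominator of $\kappa$. So we may define a lattice coset $Y\subseteq V$ by
\[
Y_p=\begin{cases}
N_p&\text{if }p\nmid\m,\\
m''^{-1}X_p&\text{if }p\mid\m,\ p\nmid m'',\\
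\delta_p(r+R_0^c\Lambda_p)&\text{if }p\mid\m,\ p\mid m'',
\end{cases}
\]
where $\delta_p$ is the isometry multiplying $r,r',r''$ by $1/m'',m'',1$. Then $m''Y\subseteq X$, and every $Y_p$ represents $tm'^2$. It suffices to represent $tm'^2$ by $Y\cap U$. Since the $\delta_p$ are isometries, after multiplying $Q$ by an integer at most $h^{O(1)}$ we may assume that $Y$ generates an even lattice and is a coset of a lattice of determinant at most $h^{O(1)}$. The number to be represented becomes an integer $n\geq t$ whose square part is at most $h^{O(1)}$.

Let $\psi$ be a homogeneous harmonic polynomial of degree $l$ with $|\psi|\leq1$ on $Q=1$, and put $k=l+3/2$. Let $F=\sum_{y\in Y}\psi(y)e^{2\pi iQ(y)z}$ if $l\geq1$, and let $F=\Theta_Y-\Theta_{\gen Y}$ if $l=0$. Then $F$ is a cusp form of weight $k$ on $\Gamma_1(J)$ with $J\leq h^{O(1)}$ (see \cite{Sh73,Sh04}). We take $J$ divisible by $4$, by the determinant, and by the square part of $n$.

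The theta series of the cosets in the dual lattice transform unitarily under the metaplectic group, and the constant terms of $F$ vanish at every cusp. For $\eta=\operatorname{Im}z\geq\sqrt3/2$ and $y\neq0$ we have
\[
\eta^{k/2}Q(y)^{l/2}e^{-2\pi\eta Q(y)}\ll Q(y)^{-7/4}\max_{s>0}s^{k/2+1}e^{-2\pi s}.
\]
Summing over the dual lattice and using Stirling's formula, we find that the Petersson norm satisfies $\|F\|\leq(hk)^{O(1)}\Gamma(k)^{1/2}(4\pi)^{-k/2}$.

We use the following weakened form of the bound of Blomer and Harcos \cite[Corollary 2]{BH}. A cusp form of half-integral weight $k$, level $J$, any character and norm $1$, orthogonal to the unary theta series, has $n$-th coefficient at most
\[
\bigl(kJ\gcd(n,J^\infty)\bigr)^{O(1)}\,(4\pi)^{k/2}\,\Gamma(k)^{-1/2}\,n^{k/2-3/10}
\]
in absolute value. Unary theta series do not contribute once the squarefree part of $n$ exceeds $J$. Splitting $F$ according to characters, we see that its $n$-th coefficient is at most $(hk)^{O(1)}n^{l/2+9/20}$ in absolute value.

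In Siegel's formula for cosets \cite{Sh04}, the density at $p\nmid J$ is $(1-p^{-2})/(1-\chi(p)/p)$. At $p\mid J$ it is at least $|Jn|_p^{O(1)}$ by Hensel's lemma. So $r(n,\gen Y)\geq h^{-O(1)}n^{1/2}L(1,\chi)$.

Let $\vartheta(y)$ be the angle between $y$ and the axis of $U$, let $q=\lceil128\rho^{-4}\rceil$, and put $\Phi(y)=\cos^{2q}(\vartheta(y)/2)-\cos^{2q}(\rho/2)$. Then $\Phi\leq0$ outside $U$, and the mean of $\Phi$ on the sphere is at least $1/(2q+2)$. Moreover, $\Phi$ is a combination of the Legendre polynomials in $\cos\vartheta$ of degrees $l\leq q$, with coefficients bounded by $2l+1$. Therefore
\[
\sum_{y\in Y,\ Q(y)=n}\Phi(y)\geq h^{-O(1)}n^{1/2}L(1,\chi)-h^{O(1)}n^{9/20}.
\]
Siegel's theorem gives
\begin{equation}\label{siegel}
L(1,\chi)\gg|\operatorname{disc}E|^{-1/40},
\end{equation}
so the sum is positive when $t\geq h^{A_0}$. $\square$
\end{proof}

\section{Main Results}

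\begin{theorem}\label{main}
Let $f$ be an integer-valued ternary quadratic polynomial with nondegenerate quadratic part $Q$, and let $P$ be a region. If $Q$ takes a positive value on $C$, then $f$ is almost universal on $P$ if and only if
\begin{enumerate}[(1)]
\item $f$ is locally universal; and
\item for every $t\in\cT$ and every $m=m_0m_1$ obstructed for $t$, there is $y\in X^{m_1}\cap P^\sharp$ with $Q(y)=tm_0^2$.
\end{enumerate}
Such a $y$ can exist only if $\chi(m_1)=-1$, and it does exist if $\chi(m_1)=-1$ and $m_0\geq m_*$. If $Q\leq0$ on $C$, then $f$ is almost universal on $P$ if and only if $\cA=\kappa+\Z$. In all cases there is an algorithm which decides whether $f$ is almost universal on $P$.
\end{theorem}

\begin{proof}
If $Q\leq0$ on $C$, no chamber is visible and Lemma \ref{invisible} gives the result. So assume that some chamber is visible. If $f$ is almost universal on $P$, then $f(\Z_p^3)$ is closed and dense in $\Z_p$. Thus (1) is necessary, and we assume it from now on.

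Let $m$ be obstructed. If $y$ is as in (2), then (\ref{global}) applied to $m_1y$ shows that $\chi(m_1)=-1$. Conversely, suppose that $\chi(m_1)=-1$ and $m_0\geq m_*$. Choose solutions $x_\infty\in U$ and $x_p\in X_p\setminus DN_p$, for $p\mid R$, of $Q(x)=tm^2$. Their signs have product $-1$. Passing from $(x_p,m)$ to $(x_p/m_1,m_0)$ multiplies this product by $\prod_{p\mid R}\chi_p(m_1)=\chi(m_1)=-1$. Lemma \ref{mixing} now gives a vector
\begin{equation}\label{interior}
y\in X^{m_1}\cap U\quad\text{with}\quad Q(y)=tm_0^2.
\end{equation}

Suppose that $f$ is almost universal on $P$, and let $m$ be obstructed. Take a large prime $\ell\equiv m_1\bmod D$. Then $m_0\ell$ is obstructed, and $tm_0^2\ell^2=Q(x)$ for some $x\in X\cap(\nu+P)$. By Lemma \ref{invisible}, $x$ lies in a visible chamber. By (\ref{global}) and Lemma \ref{sign}(2), the pair $(x,m_0\ell)$ is imprimitive at some prime not dividing $R$, and this prime can only be $\ell$. So $x=\ell y$ with $y\in X^\ell=X^{m_1}$, and $y\in P^\sharp$ by (\ref{sharp}). This proves (2).

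Now assume (2). By Lemma \ref{duke} it is enough to fix a core $t$ and to represent $tm^2\in\kappa+\Z$ on $P$ when $m$ is large. By Lemma \ref{invisible} we may assume that $tm^2\notin\cA$. Let $m\geq c_0m_*$. There are three cases.
\begin{enumerate}[(a)]
\item If $m$ is not obstructed, then $1\in\Sigma(m)$. Lemmas \ref{periodic} and \ref{mixing} give a solution in $X\cap U$, where $U$ belongs to a suitable visible chamber.
\item If $m$ is obstructed and $m_0\geq m_*$, then $t\in\cT$ and $\chi(m_1)=-1$ by (2). With $y$ as in (\ref{interior}), the vector $m_1y$ is a solution in $X\cap U$.
\item If $m$ is obstructed and $m_0<m_*$, then $m_1\geq c_0$. With $y$ as in (2), the vector $m_1y$ is a solution in $X\cap(\nu+P)$ by (\ref{sharp}).
\end{enumerate}
In (a) and (b) the solution lies in $\nu+P$ once $tm^2$ is large. Hence $f$ is almost universal on $P$.

It remains to decide (2) for each $t\in\cT$. Both $\chi(m_1)$ and the property of being obstructed depend only on $m_0$ and $m_1$ modulo $D$, and the classes taken by the $m_0\geq m_*$ are computable. So the range $m_0\geq m_*$ is a finite check. For $m_0<m_*$ there remain finitely many quadratic equations, each to be solved in a lattice coset subject to rational linear inequalities. This is a finite search if $Q$ is definite. In general it is done by the algorithm of Grunewald and Segal \cite{GS}, which decides whether a quadratic equation has an integer solution satisfying given linear inequalities. $\square$
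\end{proof}

\begin{theorem}\label{bound}
There is an absolute constant $A$ with the following property. Suppose that $Q$ is positive definite, and that the coefficients of $f$ and of the inequalities defining $P$ have height at most $h$, where $h\geq2$. If $f$ is almost universal on $P$, then $f(P\cap\Z^3)$ contains every integer $n\geq h^A$.
\end{theorem}

\begin{proof}
The system $\lambda_i(x)\geq1$ has a solution of height at most $h^{O(1)}$, and the eigenvalues of $Q$ lie between $h^{-O(1)}$ and $h^{O(1)}$. So we can choose $U$ with $\rho\geq h^{-O(1)}$ such that every $x\in U$ with $Q(x)\geq h^{O(1)}$ lies in $\nu+P$. Also $c_0$ and the height of $\kappa$ are at most $h^{O(1)}$. After replacing $h$ by a fixed power, Lemma \ref{uniform} deals with all cores $t\geq h^{A_0}$.

Let $t<h^{A_0}$. By a theorem of Cassels \cite{Ca}, an isotropic integral quaternary form with coefficients bounded by $b$ has a nontrivial zero of size $O(b^{3/2})$. Applying this to a multiple of $Q(x)-tm^2$, we may choose $v$, and then $w_1$, $w_2$ and the $c_i$, of height at most $h^{O(A_0)}$. Thus we can take $R\leq h^{O(A_0)}$, and $m_*\leq h^{O(A_0)}$ by Lemma \ref{mixing}. Since $\cA=\emptyset$, cases (a)--(c) above represent on $P$ every $tm^2\in\kappa+\Z$ exceeding $h^{O(A_0)}$. $\square$
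\end{proof}

\begin{remark}
The only ineffective ingredient of Theorem \ref{bound} is Siegel's theorem. The preprint \cite{OAI} excludes Landau--Siegel zeros, and this yields an effective bound $L(1,\chi)\gg1/\log|\operatorname{disc}E|$; see \cite{Gr}. With it in place of (\ref{siegel}), the constant $A$ is computable, and so is the complete list of exceptions of $f$ on $P$. We have not computed a value of $A$. For indefinite $Q$ we obtain no bound for the exceptions.
\end{remark}

\section{Applications}

We first return to the polynomials of \cite{H14}. In our notation, $\m=p^\alpha$ with $p$ an odd prime and $\alpha\geq1$, and $\kappa=\epsilon/p^\alpha$ with $\epsilon$ an integer prime to $p$. The form $Q_0=p^\alpha Q$ is positive definite, with an integral Gram matrix of determinant $dN$. Let $t_0$ be the product of the primes $q\neq p$ for which $\ord_q(dN)$ is odd.

\begin{corollary}\label{primepower}
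Such an $f$ is almost universal on a region $P$ if and only if $N_q$ is universal for every $q\neq p$, and one of the following holds:
\begin{enumerate}[(1)]
\item $p\not\equiv7\bmod8$, or $\ord_p(dN)$ is even, or $\bigl(\frac{-p}{q}\bigr)=-1$ for a prime $q\mid t_0$, or $\bigl(\frac{\epsilon}{p}\bigr)=-1$;
\item $Q_0(y)=t_0$ for some $y\in P^\sharp\cap(c\nu+N)$ and some integer $c$ with $\bigl(\frac{c}{p}\bigr)=-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The vectors $(1+p^\alpha z)\nu$, $z\in\Z_p$, represent all of $\kappa+\Z_p$. So the condition on the $N_q$ is local universality, and we assume it.

Suppose that some $m$ is obstructed for $t$. Since $t\in\cT$, we have $E=\Q(\sqrt{-p})$. Hence $\ord_p(dN)$ is odd and $t=t_0/p^\alpha$. For $q\mid2t_0$, the lattice $N_q$ has a symmetry $\tau_w$ with $\ord_qQ(w)$ odd: take $Q(w)=2$ if $q=2$, and a suitable member of an orthogonal basis otherwise. By Lemma \ref{evaluate}(1), these primes split in $E$. As $t_0m^2\equiv\epsilon\bmod p$, condition (1) fails. So (1) implies almost universality on every region.

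Now suppose that (1) fails. Then $t=t_0/p^\alpha$ is a core, $\chi=\bigl(\frac{\cdot}{p}\bigr)$, and $p$ is deep. By parts (2) and (3) of Lemma \ref{evaluate}, some $m$ prime to $R$ is obstructed. Theorem \ref{main} shows that (2) is necessary.

Conversely, let $y$ be as in (2), and let $m$ be obstructed. Since $t_0\equiv c^2\epsilon\bmod p^\alpha$, we have $cm\equiv\pm1\bmod p^\alpha$. If $cm\equiv1$, then $m_0y$ is the vector required in Theorem \ref{main}. It remains to exclude $cm\equiv-1$.

No inert prime $q$ divides $m_0$. Indeed, such a $q$ is odd, so the universal lattice $N_q$ splits off a hyperbolic plane. In that plane the solutions $(1,tm^2)$ and $(q,tm^2/q)$ differ by a rotation of spinor norm $q$, so they have opposite signs. Thus $\chi(m_0)=1$. If $cm\equiv-1$, take $m'=m_0m_1'>0$ with $m_1'\equiv-m_1\bmod D$. Then $m'y\in X$, and (\ref{global}) shows that $\Sigma(m')$ contains $\chi(m_1')=\chi(c)=-1$. So $1\in\Sigma(m)$ by Lemma \ref{evaluate}(3), a contradiction. $\square$
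\end{proof}

\begin{remark}
Over $\Z$, condition (2) says that $M$ represents $t_0$ under $Q_0$. This is the condition used in the proof of \cite[Theorem 7]{H14}. Part (d) of that theorem, as stated in the arXiv version, has $\nu+N$ in place of $M$ and should be corrected accordingly. For example, $7x^2+4x+y^2+7z^2$ has $t_0=1$, which $\nu+N$ does not represent. By Corollary \ref{primepower} it is almost universal over $\Z$, but not over $\N$. The polynomial $7x^2-4x+y^2+7z^2$ is almost universal over $\N$.
\end{remark}

\begin{theorem}\label{polygonal}
Let $k\geq3$. Over $\N$,
\begin{enumerate}[(1)]
\item $p_4+p_4+p_k$ is almost universal if and only if $k\not\equiv2,4\bmod8$;
\item $p_3+p_4+p_k$ is almost universal if and only if $k\not\equiv2\bmod32$;
\item $p_k+p_{k+1}+p_{k+2}$ is almost universal if and only if $k\not\equiv2\bmod32$ or $k-1$ has a prime factor congruent to $5$ or $7$ modulo $8$.
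\end{enumerate}
The sums excluded in (2) and (3) are not almost universal even over $\Z$.
\end{theorem}

\begin{proof}
Put $j=k-2$ and $a=k-1$, and let $(j_1,j_2,j_3)$ be $(2,2,j)$, $(1,2,j)$ or $(a-1,a,a+1)$, respectively. With $\Delta=j_1j_2j_3$ we have
\[
2Q(w)=\sum_ij_iw_i^2,\qquad\nu_i=\frac{2-j_i}{2j_i},\qquad\kappa=\sum_i\frac{(j_i-2)^2}{8j_i},\qquad d=\frac{\Delta}{8}.
\]
At odd $p\nmid\Delta$, the lattice $X_p=N_p$ is unimodular and hence universal. By Hensel's lemma, the $i$-th summand alone maps $\Z_p$ onto $\Z_p$ if $p$ is odd and $p\mid j_i$, or if $p=2$ and $j_i\not\equiv2\bmod4$. There remains case (1) with $j\equiv2\bmod4$. Here $X_2=N_2\cong\langle1,1,j/2\rangle$ is universal exactly when $j/2\equiv3\bmod4$. So local universality fails only in (1) with $k\equiv4\bmod8$, which we now set aside.

Suppose that some integer is obstructed for $t$. An odd prime $p$ divides at most one $j_i$. If $p\mid j_i$, every element of $\kappa+\Z$ lies in the $p$-adic square class of $2j_i$. So $-td$ lies in the class of the unit $-\Delta/j_i$. Since $t\in\cT$, it follows that $E$ is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$. In both cases $\chi_2(2)=1$. The units in the kernel of $\chi_2$ are those congruent to $1,5$ modulo $8$ in the first case, and to $1,3$ in the second. By Lemma \ref{evaluate}(1), $\chi_2$ is constant on the set of odd integer values of $Q$ and $2Q$.

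In case (1), the values $1$ and $5$ exclude $\Q(\sqrt{-2})$. The field $\Q(\sqrt{-1})$ is excluded by $j$ and $j+2$ if $j$ is odd, by $1$ and $1+j/2$ if $j\equiv4\bmod8$, and by $1$ and $j/2$ if $j\equiv6\bmod8$. So these sums are almost universal.

If $8\mid j$ in case (1), take a prime $\ell>j/2$ with $\ell\equiv j/2-1\bmod j$, and put $n=(\ell^2-(j/2-1)^2)/(2j)$. With $u=jz-j/2+1$, the equation $x^2+y^2+p_k(z)=n$ becomes
\[
\frac{\ell-u}{2}\cdot\frac{\ell+u}{j}=x^2+y^2.
\]
Both factors are integers, and the first is $3\bmod4$. If $z\geq0$, then $|u|<\ell$, so the factors are positive and coprime. This is impossible, and (1) is proved.

In case (2), the values $1$ and $3$ force $E=\Q(\sqrt{-2})$. The values $j$ and $j+4$ exclude odd $j$. The values $1$, $1+j$ and $3+j$ then force $8\mid j$.

In case (3), the class of $-td$ is that of $1$ at odd $p\mid a$, and that of $-2$ at odd $p\mid a^2-1$. So $3$ splits in $E$, whence $E=\Q(\sqrt{-2})$, and all odd prime factors of $a$ are $1$ or $3\bmod8$. The values $2a-1$ and $2a+1$ exclude even $a$. The values $a$ and $2a-1$ exclude $a\equiv3\bmod8$. Hence $8$ divides $j=a-1$ here too.

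Now let $8\mid j$ in case (2) or (3). Then $b=\Delta\kappa$ is an integer prime to $\Delta$, and $b\equiv\Delta/(2j_i)\bmod p$ for odd $p\mid j_i$. Modulo $8$, we have $b\equiv1+j/4$ in case (2) and $b\equiv1+3j/4$ in case (3). A core with $E=\Q(\sqrt{-2})$ must be $t=1/\Delta$, and it exists exactly when $b$ is a square modulo $\Delta$. This means that $32\mid j$ and, in case (3), that $-2$ is a square modulo each prime factor of $a$. In every other case no integer is obstructed, and the sum is almost universal over $\N$ by Theorem \ref{main}.

If $b$ is a square modulo $\Delta$, then $64\mid\Delta$, so every prime dividing $\Delta$ is deep. By parts (2) and (3) of Lemma \ref{evaluate}, some $m$ prime to $R$ is obstructed. Almost universality on any region would require $y\in X^m$ with $Q(y)=1/\Delta$. But one of the $j_i$ is odd, and then $y_i$ is an odd multiple of $1/(2j_i)$. Thus $Q(y)\geq1/(8j_i)>1/\Delta$, and no such $y$ exists. $\square$
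\end{proof}

For odd $k$, the almost universal sum $p_4+p_4+p_k$ misses over $\N$ every $n<k$ with $n\equiv7\bmod8$. So the bound in Theorem \ref{bound} must grow at least like a power of $h$.

\end{document}
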